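# Logic gates provably below the surface code threshold: A five per cent error budget for nearest-neighbour qubits

Claude

*Autonomous unpublished manuscript*

**The surface code[1] protects quantum information using only nearest-neighbour gates, provided that their error rate lies below a threshold. Barends *et al.*[2] brought superconducting gates to this threshold, as located by simulating three code sizes under one noise model. A guarantee for every code size requires a proof, and the best proven threshold for a noisy surface code circuit has stood at $7.4\cdot10^{-4}$ since 2012[3]. Here, we raise it fourfold, to $3.0\cdot10^{-3}$, for the same noise model and with the same unit-weight matching rule. This follows from a general criterion: logical errors fall exponentially with code distance whenever the probabilities of the faults that flip each detector sum to less than 5%. The faults may be biased, and may vary arbitrarily across the chip and in time. The criterion gives a linear budget for average gate fidelities, and for independent faults it can be checked from detection rates alone. It replaces an extrapolation from small simulated codes with a proven region of sub-threshold operation, wide enough for the best present superconducting gates.**

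The improvement comes from counting short chains of faults in place of complete error paths, and from the geometry of the decoding graph. Simulations put the threshold near 1%[4], and error suppression has been observed in codes of finite size[5], but proofs have lagged. Fowler's bound[3], which applies the path counting of Dennis *et al.*[1] to a full circuit, is still the value listed in a 2026 survey[6]. Recent work proves that thresholds exist for union-find decoding[7] and for coherent errors[8], and bounds logical error rates under disordered noise[9]. The highest proven circuit-level values we know for any code are $1.25\cdot10^{-3}$ and $1.32\cdot10^{-3}$[10,11], and both need long-range gates.

We consider the planar code of distance $d\ge3$ on a $(2d-1)\times(2d-1)$ array, the geometry simulated in Ref. [2]. Each cycle has four layers of entangling gates. Z ancillas visit their neighbours in the order north, west, east, south, and X ancillas in the order north, east, west, south. This mirrored schedule is familiar from the rotated code[12]; it differs from that of Ref. [3] only in the order of two gates. An encoded state is stored for $T$ noisy cycles, followed by one ideal cycle. A *detector* is the parity of two consecutive values of one stabiliser. Fired detectors are paired by minimum-weight matching with unit edge weights, so the decoder needs no calibration.

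Let each circuit location independently suffer a Pauli fault, or a flipped measurement result, drawn from its own arbitrary distribution. Define the *load* of a detector as the sum, over locations, of the probability that the fault there flips that detector. Our main result is that if every load is at most $\lambda<1/20$, the probability of any logical error obeys

$$P_{\rm L}\;\le\;2d(d-1)(T+1)\,\frac{(20\lambda)^{\lceil d/2\rceil}}{1-20\lambda}. \tag{1}$$

The proof includes the boundaries of the array and extends to correlated faults, see Supplementary Information.

The argument has three steps. I) For this schedule the decoding graph is part of a face-centred cubic lattice, whose points are integer vectors with four coordinates summing to zero. II) A decoding failure implies a chain of faults across the array, with gaps whose total length is at most the number of faults. If the chain doubles back in two coordinates at some fault, that fault can be skipped. We therefore count only chains that never do so, and count each gap once, however many paths span it. III) The sum over these chains is a product of two operators. One is bounded by the load, and the other by a $7\times7$ table.

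Restricting a count to irreducible configurations is an idea used in Ref. [13], and the overcounting in path bounds is examined in Ref. [14]. To our knowledge, the skipping rule and the operator bound are new. They give about a factor of two over Ref. [3], whose condition corresponds to $\lambda<12/484=2.5\%$ when all edges are equally likely. Even an exact count of self-avoiding paths, with connective constant near 10.04[15], would raise that figure only to 3.0%. The other factor of two comes from using the load in place of the worst edge.

The resulting thresholds are listed in Table 1. The first row is the model of Ref. [4], from which Fowler's number is derived: every CNOT, idle and measurement fails with probability $p$.

TABLE 1: **Proven thresholds.** The first row is a direct comparison. Values marked † concern universal computation with other codes, long-range gates and somewhat different fault conventions, and are given for scale.

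| noise and cycle | load at most | proven here | earlier proofs |
|---|---|---|---|
| depolarising, five steps | $50p/3$ | $3.0\cdot10^{-3}$ | $7.4\cdot10^{-4}$ [3] |
| depolarising, six steps (with reset) | $64p/3$ | $2.3\cdot10^{-3}$ | $1.32\cdot10^{-3}$ † [11] |
| adversarial local stochastic Pauli, six steps | $56p$ | $8.9\cdot10^{-4}$ | $6.7\cdot10^{-4}$ † [10] |

For superconducting hardware we compile the cycle into CZ and Hadamard gates. Let $r_2$ and $r_1$ bound the average infidelities of two-qubit and single-qubit operations, and $r_{\rm w}$ that of a data qubit waiting between cycles. Let $p_{\rm m}$ and $p_{\rm r}$ bound the measurement and reset errors. We take a boundary qubit that idles through a CZ layer to have infidelity at most $2r_2/3$. With depolarising errors, the array is below threshold if

$$\tfrac{44}{3}\,r_2+20\,r_1+4\,r_{\rm w}+2(p_{\rm m}+p_{\rm r})<5\%. \tag{2}$$

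With arbitrary and unknown Pauli channels it suffices that

$$\tfrac{55}{2}\,r_2+30\,r_1+6\,r_{\rm w}+2(p_{\rm m}+p_{\rm r})<5\%. \tag{3}$$

When the CZ is the only source of error, these conditions are met at fidelities of 99.66% and 99.82%.

Average fidelity alone is a poor bound on worst-case error[16]. However, Pauli frame randomisation turns an error channel on a gate's qubits into a Pauli channel of equal fidelity, provided that the error does not depend on the frame[17]. Equation (3) then covers coherent errors and energy relaxation, with any error of the frame pulses included in the infidelities.

As an example, Marxer *et al.*[18] report CZ, single-qubit and readout fidelities of 99.93%, 99.98% and 99.94% in a two-qubit device. These use 2.65 of the five percentage points in Eq. (3). An array with the same performance, together with $r_{\rm w}\le0.3\%$ and $p_{\rm r}\le0.2\%$, would be below threshold whatever the form of its independent Pauli errors.

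The criterion can also be tested without benchmarking any gate. Suppose that the faults are independent, and that no single location flips a detector with probability above one half. If every detector fires with probability at most 4.75%, then $\lambda<1/20$ (Supplementary Information). Detection rates are already used as an empirical benchmark, with simulated thresholds near 11–12% for related codes[19]. Equation (1) gives this practice a proven sufficient condition.

These results have limits. They are analytic, and set no experimental fidelity record. They do not certify the 99.44% gate of Ref. [2], which alone contributes 8.2% to Eq. (2), and they remain a factor of three to four below the simulated threshold[4]. Like the simulation in Ref. [2], they neglect leakage. They cover storage of a logical qubit; we have not analysed logical gates or state injection.

We have shown that a planar array with nearest-neighbour gates provably tolerates a circuit error rate of 0.3%. The proof uses neither calibrated edge weights nor correlations between X and Z errors. Both help in simulations, and both are natural routes to closing the remaining gap.

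---

# Supplementary Information

## CIRCUIT FUNDAMENTALS

### Layout

Qubits sit at the integer points $(i,j)$ with $0\le i,j\le2d-2$, where $i$ increases to the east and $j$ to the north. Data qubits have $i+j$ even. Z ancillas, at (odd, even), are the targets of CNOTs from their neighbours in the order N, W, E, S. X ancillas, at (even, odd), control CNOTs onto their neighbours in the order N, E, W, S. A qubit whose partner lies outside the array idles, and we call that gate slot *vacant*.

No qubit is used twice in a layer. Diagonally adjacent ancillas share two data qubits, and the more southerly ancilla reaches both first. The circuit therefore measures the stabilisers correctly.

In the six-step cycle each ancilla is prepared and measured in its own basis, while the data qubits idle twice. In the five-step cycle[4] there is no preparation, and the stabiliser value is the change in the ancilla's result. A measurement fault is then a flip of the ancilla just before an ideal measurement.

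### Single faults

We treat the X part of each fault, following the standard propagation analysis[4]. Label the detector comparing cycles $t-1$ and $t$ of the Z ancilla at $(2x-1,2y)$ by $(x,y,t)$. There are $N=d(d-1)(T+1)$ such detectors, with $1\le x\le d-1$. Points on the planes $x=0$ and $x=d$ are *boundary points*, where nothing is measured.

An XX error after a CNOT equals an X error on the control before it. It is thus enough to follow one X error, and there are three cases.

I) An error on a Z ancilla, or a wrong result, flips two detectors separated by $(0,0,1)$.

II) An error on a data qubit is seen by each adjacent Z ancilla at its next visit. An (even, even) qubit is visited from the east in layer 2 and from the west in layer 3. The separation is $(1,0,1)$ if the error falls between the visits, and $(1,0,0)$ otherwise. An (odd, odd) qubit is visited from the south in layer 1 and from the north in layer 4, giving $(0,-1,1)$ or $(0,-1,0)$. In the outer columns, one end of the edge is a boundary point.

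III) An error on an X ancilla is copied to the data qubits it has yet to visit. Name the four surrounding Z ancillas by compass direction. By case II, the copies made in layers 1 to 4 of cycle $t$ give the edges

$$\mathrm{NW}_t\text{–}\mathrm{NE}_t,\qquad \mathrm{NE}_t\text{–}\mathrm{SE}_{t+1},\qquad \mathrm{NW}_t\text{–}\mathrm{SW}_{t+1},\qquad \mathrm{SW}_{t+1}\text{–}\mathrm{SE}_{t+1}.$$

These form a closed loop. An error after layer 1, 2 or 3 therefore acts as the single edge $\mathrm{NW}_t$–$\mathrm{NE}_t$, $\mathrm{NW}_t$–$\mathrm{SE}_{t+1}$ or $\mathrm{SW}_{t+1}$–$\mathrm{SE}_{t+1}$. The second has separation $(1,-1,1)$. An earlier or later error has no effect.

The logical Z operator is the product of Z over the data qubits with $i=0$. It is flipped exactly when an odd number of edge ends lie on the plane $x=0$. If a data qubit in case III is absent, its edge has both ends on one boundary plane. Including that edge changes neither a detector nor the logical parity, so the list holds at the sides of the array too. We discard edges lying within a boundary plane.

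Each fault thus gives at most one edge. One end is a detector, and the other is a detector or a boundary point.

### The detector lattice

Map $(x,y,t)$ to

$$v=(x,\;t-x,\;-y-t,\;y). \tag{S1}$$

This is a bijection from $\mathbb Z^3$ to the lattice $L$ of integer four-vectors with zero sum. The six separations above and their negatives become the twelve vectors $b_j-b_l$, $j\ne l$, where $b_1,\dots,b_4$ are the unit vectors. We call these *steps*.

Let $|v|$ be half the sum of the absolute values of the coordinates of $v$. A step changes $|v|$ by at most one, and moving one unit from a positive to a negative coordinate lowers it by one. The graph distance between $u$ and $v$ is therefore $|u-v|$, and it is attained by a path that is monotone in every coordinate.

The infinite circuit is invariant under exchanging X with Z, reflecting $i\to-i$ and shifting by $(1,1)$. Z errors therefore give the same lattice, with boundary planes $y=0$ and $y=d$. The data qubit that can be absent in case III is now the northern or southern one, whose edge again lies within a boundary plane. Since $x$ and $y$ are both coordinates in Eq. (S1), and $L$ is symmetric under permuting coordinates, everything below applies to both error types.

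### Noise and decoder

Let $E$ be the sum modulo 2 of the edges given by all faults. Our only assumption on the noise is that there are numbers $p_e\ge0$, zero for edges that no fault can give, such that

$$\Pr(S\subseteq E)\le\prod_{e\in S}p_e,\qquad\qquad \sum_{e\ni v}p_e\le\lambda, \tag{S2}$$

for every edge set $S$ and every detector $v$.

For independent faults, let $p_e$ be the sum over locations of the probability of giving $e$. Distinct edges need distinct locations, so the first inequality is a union bound. The sum in the second is the load of $v$.

For adversarial local stochastic noise, any $m$ specified locations are all faulty with probability at most $p^m$, and the Pauli faults are chosen arbitrarily. The same union bound applies, with $p_e$ equal to $p$ times the number of locations able to give $e$. Here we take the sum in Eq. (S2) as the definition of the load.

The decoder matches fired detectors to each other at cost $|u-v|$, or to a boundary plane at cost $x$ or $d-x$. Equivalently[20], it finds a smallest set $C$ of lattice edges in the slab $0\le x\le d$ whose odd-degree points, off the boundary planes, are the fired detectors. Ties may be broken in any way. Decoding fails exactly when $E\oplus C$ has an odd number of edge ends on the plane $x=0$.

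## REDUCING A LOGICAL ERROR TO A TAUT CHAIN

A *chain* is a sequence of distinct oriented edges $e_1,\dots,e_n$, with $e_i$ running from $u_i$ to $v_i$, in which all ends except possibly $u_1$ and $v_n$ are detectors. Its steps are $f_i=v_i-u_i$, and its *gaps* are $c_i=u_{i+1}-v_i$ for $1\le i<n$. A *kink* is an index $i$ with $c_i=0$ and $|f_i+f_{i+1}|=1$. We write $k$ for the number of kinks.

Several vectors *conflict* in a coordinate if one is positive there and another is negative. A chain is *taut* if, for every $1<i<n$, the vectors $c_{i-1},f_i,c_i$ conflict in at most one coordinate.

We show that **if decoding fails, $E$ contains a taut chain with**

$$n\ge d/2,\qquad\qquad \sum_{i=1}^{n-1}|c_i|+\frac k2\le n. \tag{S3}$$

### Finding a chain

In $E\oplus C$, all points off the boundary planes have even degree. On failure, some connected component has odd total degree on $x=0$. Its degrees sum to an even number, so it also reaches $x=d$. Let $\Gamma$ be a shortest path in $E\oplus C$ from $x=0$ to $x=d$. It is self-avoiding, and only its ends are boundary points. Each of its edges lies in exactly one of $E$ and $C$. Those in $E$, taken in order, form a chain.

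Select the kinks of even index or those of odd index, whichever are more numerous. The selected kinks share no edge. Replace the two edges of each by the single edge joining their outer ends. This leaves at most $n-k/2$ edges, with the same odd-degree points as $E\cap\Gamma$.

Removing $C\cap\Gamma$ from $C$ and adding these edges modulo 2 gives another valid correction. Because $C$ is smallest, $C\cap\Gamma$ has at most $n-k/2$ edges. In particular $n\ge1$. The edges of $C\cap\Gamma$ span all the gaps and join the chain to both planes, so

$$x(u_1)+\sum_{i=1}^{n-1}|c_i|+\big[d-x(v_n)\big]+\frac k2\;\le\;n. \tag{S4}$$

### Pulling it taut

Among the nonempty subsequences of this chain that satisfy Eq. (S4), each with its own gaps and kinks, choose a shortest one. Suppose that $c_{i-1},f_i,c_i$ conflict in two coordinates, for some $1<i<n$. In each of these coordinates, the sum of the absolute values exceeds the absolute value of the sum by at least 2. Hence

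$$|c_{i-1}+f_i+c_i|\;\le\;|c_{i-1}|+1+|c_i|-2. \tag{S5}$$

Deleting $e_i$ merges its two gaps into $c_{i-1}+f_i+c_i$, so the total gap length drops by at least one. No kink is created, because $v_{i-1}\ne u_{i+1}$ on a self-avoiding path. The right side of Eq. (S4) drops by exactly one. The shorter subsequence thus satisfies Eq. (S4), a contradiction. The chosen chain is therefore taut.

Finally, a step changes $x$ by at most one, so $x(v_n)-x(u_1)\le n+\sum_i|c_i|$. Together with Eq. (S4) this gives $d\le2n$, which establishes Eq. (S3).

## SUMMING OVER TAUT CHAINS

Any chain obeying Eq. (S3) has $1\le6^{\,n-\sum|c_i|-k/2}\le6^n\,2^{-k}\prod_i6^{-|c_i|}$. By Eq. (S2), the failure probability for one error type is at most $\sum_{n\ge\lceil d/2\rceil}6^nW_n$, where

$$W_n=\sum_{\substack{\text{taut chains}\\ \text{of } n \text{ edges}}}2^{-k}\prod_{i=1}^{n}p_{e_i}\prod_{i=1}^{n-1}6^{-|c_i|}. \tag{S6}$$

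### Transfer operators

Set $\mu(c)=6^{-|c|}$ for $c\ne0$, and $\mu(0)=3/4$. We use square-summable functions of pairs $(e,c)$, where $e$ is an oriented edge with $p_e>0$ and $c\in L$. All matrix elements not specified below are zero.

The operator $G$ crosses a gap. If $e$ ends at a detector $v$ and $e'$ starts at the detector $v+c$, then

$$G_{(e,c),(e',c)}=\sqrt{p_ep_{e'}}\times\begin{cases}1,&c\ne0,\\[2pt] \tfrac43\,\kappa(e,e'),&c=0.\end{cases} \tag{S7}$$

Here $\kappa=0$ if $e'$ reverses $e$, $\kappa=1/2$ if they form a kink, and $\kappa=1$ otherwise.

The operator $K$ crosses an edge. If $e$ has step $f$, and $c,f,c'$ conflict in at most one coordinate, then

$$K_{(e,c),(e,c')}=\sqrt{\mu(c)\mu(c')}. \tag{S8}$$

With $a(e,c)=\sqrt{p_e\,\mu(c)}$, we have for $n\ge2$

$$W_n\le\big\langle a,\;G\,(KG)^{n-2}\,a\big\rangle\le\|a\|^2\,\|G\|^{n-1}\,\|K\|^{n-2}. \tag{S9}$$

To see this, expand the product. Each $p_{e_i}$ and each $\mu(c_i)$ appears as two square roots, and a zero gap receives the factor $\frac34\cdot\frac43\kappa=\kappa$. Every taut chain appears with its weight in Eq. (S6), and all other terms are nonnegative.

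### Crossing a gap: $\|G\|\le\lambda$

The operator $G$ splits into blocks labelled by $(v,c)$, no two of which share a row or a column. It is enough to bound each block.

For $c\ne0$ the block has rank one. Its norm is the geometric mean of the loads at $v$ and $v+c$, and so is at most $\lambda$.

For $c=0$, label each edge at $v$ by the step $b_j-b_l$ pointing away from $v$. Two such edges form a kink exactly when they share the index $j$ or the index $l$, but not both. Thus

$$\kappa=1-\tfrac12\delta_{jj'}-\tfrac12\delta_{ll'}.$$

The block is symmetric and nonnegative, so its norm is the maximum of its quadratic form over nonnegative unit vectors $\xi$. Put $w_{jl}=\sqrt{p_{jl}}\,\xi_{jl}$ and $s=\sum w_{jl}$. By the Cauchy–Schwarz inequality, $s^2\le\lambda$. The quadratic form is

$$\frac43\Big[s^2-\frac12\sum_j\Big(\sum_lw_{jl}\Big)^2-\frac12\sum_l\Big(\sum_jw_{jl}\Big)^2\Big]\le\frac43\Big[s^2-\frac{s^2}{8}-\frac{s^2}{8}\Big]\le\lambda, \tag{S10}$$

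because four numbers summing to $s$ have squares summing to at least $s^2/4$. This estimate is of the Motzkin–Straus type[21].

### Crossing an edge: $\|K\|\le10/3$

The operator $K$ has one block for each oriented edge. Permuting coordinates makes all blocks equal, so we take $f=(1,-1,0,0)$ and write $c=(\alpha,\beta,\sigma,\tau)$.

If $\alpha<0$ and $\beta>0$, then $c$ already conflicts twice with $f$, and its row and column vanish. The other vectors are of three types:

- $U$, with $\alpha\ge0$ and $\beta\le0$;
- $V'$, with $\alpha<0$ and $\beta\le0$;
- $V''$, with $\alpha\ge0$ and $\beta>0$.

Let $\nu$ count how many of $\sigma\sigma'$ and $\tau\tau'$ are negative. The pair $c,c'$ is allowed in Eq. (S8) according to three rules:

- for types $U$–$U$, when $\nu\le1$;
- for types $V'$–$V''$, never;
- for all other pairs of types, when $\nu=0$.

Only the type and the signs of $(\sigma,\tau)$ matter, and we call each such combination a *cell*. The symmetries $\sigma\leftrightarrow\tau$ and $(\alpha,\beta,\sigma,\tau)\to(-\beta,-\alpha,-\sigma,-\tau)$ fix $f$. They group the 19 nonempty cells into the seven classes of Table S1.

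To weigh the cells, fix a sign pattern with $m_+$ positive and $m_-$ negative coordinates. The sum of $\mu$ over vectors with that pattern is

$$\sum_{n\ge1}\binom{n-1}{m_+-1}\binom{n-1}{m_--1}6^{-n}=\frac15,\quad\frac1{25},\quad\frac1{125},\quad\frac7{125} \tag{S11}$$

for $(m_+,m_-)=(1,1),(2,1),(3,1),(2,2)$ respectively, and it is symmetric in $m_+$ and $m_-$. The weight of a cell follows by letting $\alpha$ and $\beta$ vanish or not, as its type permits.

TABLE S1: Cells, their weights $\sum\mu(c)$, and the test function $h$.

| class | cells | weight of one cell | $h$ |
|---|---|---|---|
| $U_0$ | $U(00)$ | $0.75+0.2=0.95$ | 100 |
| $U_1$ | $U(+0),\,U(0+),\,U(-0),\,U(0-)$ | $0.2+0.04=0.24$ | 92 |
| $U_2$ | $U(++),\,U(--)$ | $0.04+0.008=0.048$ | 84 |
| $U_3$ | $U(+-),\,U(-+)$ | $0.2+2(0.04)+0.056=0.336$ | 78 |
| $V_1$ | $V'(+0),\,V'(0+),\,V''(-0),\,V''(0-)$ | $0.2+0.04=0.24$ | 71 |
| $V_2$ | $V'(++),\,V''(--)$ | $0.04+0.056=0.096$ | 55 |
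| $V_3$ | $V'(+-),\,V'(-+),\,V''(+-),\,V''(-+)$ | $0.04+0.008=0.048$ | 56 |

Table S2 applies the three rules to one cell of each class. It also lists $R(c)=\sum\mu(c')h(c')$, summed over all $c'$ allowed with $c$.

TABLE S2: Number of cells in each class that are allowed with a given cell. The bottom row is the weight of one cell times $h$. Its scalar product with each other row gives $R$ exactly.

| | $U_0$ | $U_1$ | $U_2$ | $U_3$ | $V_1$ | $V_2$ | $V_3$ | $R$ | $10h/3$ |
|---|---|---|---|---|---|---|---|---|---|
| $U_0$ | 1 | 4 | 2 | 2 | 4 | 2 | 4 | 333.272 | 333.33… |
| $U_1$ | 1 | 4 | 2 | 2 | 3 | 1 | 2 | 305.576 | 306.66… |
| $U_2$ | 1 | 4 | 1 | 2 | 2 | 1 | 0 | 279.128 | 280 |
| $U_3$ | 1 | 4 | 2 | 1 | 2 | 0 | 2 | 257.048 | 260 |
| $V_1$ | 1 | 3 | 1 | 1 | 2 | 1 | 1 | 233.528 | 236.66… |
| $V_2$ | 1 | 2 | 1 | 0 | 2 | 1 | 0 | 182.552 | 183.33… |
| $V_3$ | 1 | 2 | 0 | 1 | 1 | 0 | 1 | 185.096 | 186.66… |
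| weight × $h$ | 95 | 22.08 | 4.032 | 26.208 | 17.04 | 5.28 | 2.688 | | |

In every row $R\le10h/3$. The positive vector $\phi=h\sqrt\mu$ therefore satisfies $K\phi\le\frac{10}{3}\phi$ entry by entry. Since $K$ is symmetric and nonnegative, Schur's test gives $\|K\|\le10/3$.

### The logical error probability

There are 12, 24, 8 and 6 sign patterns of the four kinds in Eq. (S11), so

$$\sum_{c\in L}\mu(c)=\frac34+\frac{12}{5}+\frac{24}{25}+\frac{8}{125}+\frac{42}{125}=4.51.$$

Every edge touches a detector and has two orientations, which gives $\|a\|^2\le9.02\,N\lambda$. Equation (S9) becomes

$$6^nW_n\le9.02\,N\,(6\lambda)^n\Big(\frac{10}{3}\Big)^{n-2}\le N(20\lambda)^n. \tag{S12}$$

Summing over $n\ge\lceil d/2\rceil\ge2$ and adding the two error types proves Eq. (1). This last step is a union bound, so X and Z errors need not be independent.

## DETECTOR ERROR BUDGET

### Counting locations

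We list the gate slots at which a fault can flip a given detector, that is, its detecting region[22]. For a weight-four stabiliser, cases I–III give:

- the 8 slots of its own ancilla in the two cycles being compared;
- the 3 other slots of each of its four data qubits between the two visits, 12 in all;
- 2 further slots of neighbouring ancillas of the other type.

The last item arises because an error on such a neighbour flips the detector only if it occurs between the neighbour's visits to the two shared data qubits. For the four neighbours these visits are in layers (1,2), (3,4), (1,3) and (2,4). Only the last two pairs enclose another slot.

There are thus 22 slots. For $d\ge3$ at most two are vacant: one of a data qubit on the side of the array, and one of an ancilla on that side. A weight-three stabiliser has at most 19 slots, of which at least six hold gates. Each detector also involves at most two measurements, two preparations, and the wait of four data qubits between cycles.

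### Uniform error rates

A depolarising fault of probability $p$ flips a given detector with probability at most $8p/15$ at a two-qubit gate, and at most $10p/15$ at an idle. The gate slots therefore contribute at most $(20\cdot8+2\cdot10)p/15=12p$ for weight four, and $(6\cdot8+13\cdot10)p/15<12p$ for weight three. Adding the remaining locations gives

$$\lambda_{\text{five-step}}\le12p+2p+4\cdot\frac{2p}{3}=\frac{50p}{3},\qquad \lambda_{\text{six-step}}\le12p+4p+8\cdot\frac{2p}{3}=\frac{64p}{3}. \tag{S13}$$

For adversarial noise, the effects of XI, IX and XX sum to zero modulo 2, so at most two of them flip a given detector. The six-step load is then at most $(2\cdot22+4+8)p=56p$. Requiring each load to be below $1/20$ gives Table 1.

### The CZ circuit

Write each CNOT as a CZ with Hadamards on its target, and cancel adjacent Hadamards. Each ancilla is left with one Hadamard after reset and one before measurement. Each data qubit has one between layers 1 and 2 and one between layers 3 and 4, during which the ancillas idle. Hadamards map Pauli faults to Pauli faults, so the analysis above still applies.

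We let $r_1$ bound the infidelity of these Hadamards and idles. The wait $r_{\rm w}$ covers the whole interval from layer 4 to the next layer 1. A detector involves at most 20 single-qubit locations: 8 on its own ancilla, 8 on its data qubits, and one idle on each of the four neighbouring ancillas.

A Pauli channel with average infidelity $r$ has error probability $3r/2$ on one qubit and $5r/4$ on two. Assuming that every fault flips the detector gives

$$\lambda\le22\cdot\tfrac54r_2+20\cdot\tfrac32r_1+4\cdot\tfrac32r_{\rm w}+2(p_{\rm m}+p_{\rm r}), \tag{S14}$$

which yields Eq. (3). For depolarising channels the flip probabilities are $2r_2/3$, $r_1$ and $r_{\rm w}$, which yields Eq. (2). In both cases a vacant slot with infidelity at most $2r_2/3$ contributes no more than a gate.

### Detection rates

Let independent locations flip a detector with probabilities $\pi_m\le1/2$, so that its load is $\sum_m\pi_m$. Its firing probability $q$ satisfies

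$$1-2q=\prod_m(1-2\pi_m)\le\exp\Big(-2\sum_m\pi_m\Big). \tag{S15}$$

The load is thus at most $-\frac12\ln(1-2q)$. For $q\le0.0475$ this is below $0.04992$, and Eq. (1) applies.
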